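\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.2in,right=1.2in,top=1in,bottom=1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[A short construction of ancient bubble towers]{A short construction of ancient bubble towers for the energy-critical heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun, Wei and Zhang proved that the energy-critical heat equation in $\Rn$, $n\ge7$, has positive radial ancient solutions asymptotic to a tower of any number of Talenti bubbles. We give a short proof of their theorem, including the pointwise and $H^1$ estimates. The remainder is controlled at all scales by one power of the distance to the origin, through the maximum principle.
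\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
We consider positive ancient solutions of
\begin{equation}\label{eq:main}
u_t=\Delta u+|u|^{p-1}u\quad\text{in }\Rn\times(-\infty,0),\qquad p=\frac{n+2}{n-2},
\end{equation}
which become unbounded as $t\to-\infty$. The positive radial steady states are the Aubin--Talenti bubbles
\[
U_{[\mu]}(x)=\mu^{-\frac{n-2}{2}}U\Big(\frac x\mu\Big),\qquad
U(y)=[n(n-2)]^{\frac{n-2}{4}}(1+|y|^2)^{-\frac{n-2}{2}},\qquad \mu>0.
\]

For $n\ge7$, Collot, Merle and Rapha\"el \cite{CMR} classified the ancient solutions that stay near one bubble. In forward time, del Pino, Musso and Wei \cite{dPMW} built towers of bubbles with alternating signs by the inner-outer gluing method of \cite{CdPM}. Kim and Merle \cite{KM} showed by energy methods that these towers describe the asymptotics of all $\dot H^1$-bounded radial solutions. They also remarked, without carrying it out, that their method and a shooting argument would give another construction of the forward towers in $\dot H^1$. Jeong and Kim \cite{JK} recently classified and constructed forward towers for $n=6$.

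Ancient towers were found for the Yamabe flow by Daskalopoulos, del Pino and Sesum \cite{DdPS}, and for \eqref{eq:main} by Sun, Wei and Zhang \cite{SWZ}. A fractional version is in \cite{CWWY}. The purpose of this paper is to give a new proof of the main theorem of \cite{SWZ}, in the following form.

\begin{theorem}\label{thm:main}
Let $n\ge7$, $k\ge2$ and $0<\epsilon<\frac{n-6}{(n-2)^2}$. Put
\[
\mu_{0j}(t)=\beta_j|t|^{-\alpha_j},\qquad
\alpha_j=\frac12\Big(\frac{n-2}{n-6}\Big)^{j-1}-\frac12,\qquad j=1,\dots,k,
\]
with the constants $\beta_j>0$ given in \eqref{eq:beta}. There are a smooth positive radial solution $u$ of \eqref{eq:main} and a time $t_0<0$ such that, for $t\le t_0$,
\begin{gather}
u(x,t)=\big(1+O(|t|^{-\epsilon})\big)\sum_{j=1}^kU_{[\mu_{0j}(t)]}(x)\quad\text{uniformly in }x\in\Rn,\label{eq:thm-pt}\\
\Big\|u(\cdot,t)-\sum_{j=1}^kU_{[\mu_{0j}(t)]}\Big\|_{H^1(\Rn)}=O(|t|^{-\epsilon}).\label{eq:thm-H1}
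\end{gather}
In particular, as $t\to-\infty$, $u$ blows up at the origin and nowhere else.
\end{theorem}

In \cite{SWZ} the scales are $\mu_{0j}(t)(1+O(|t|^{-\sigma}))$, and $\epsilon,\sigma$ are unspecified small positive numbers. Thus Theorem \ref{thm:main} contains that statement.

\subsection{Sketch of the proof}
The proof in \cite{SWZ} adds elliptic corrections to the sum of bubbles and solves a system of $k$ inner problems and one outer problem. It relies on the inner linear theory of \cite{CdPM} and on heat kernel estimates for $2k$ piecewise defined weights. We use none of these. Apart from textbook parabolic theory and the Brouwer degree, we only quote the fact that the linearization at $U$ has exactly one unstable eigenvalue.

Write $u=\sum_jU_{[\mu_j]}+\varphi$. Our main observation is that all levels of the tower look alike in the variable $\rho\approx|x|/\sqrt{|t|}$. Measure functions in units of $|x|^{-\frac{n-2}2}$, and let $\gamma=\frac{n-2}{n-4}$. The interaction of the bubbles produces a remainder of size $\rho^2$ on each inner bubble and of size $\rho^{p\gamma}$ on each neck between two bubbles. On each neck the tower itself has size $\rho^\gamma$. When $n\ge7$ we have $\gamma<p<2$. So the single weight
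\[
w\approx|x|^{-\frac{n-2}2}\rho^p
\]
is much larger than the error and, from the innermost bubble to the outermost one, much smaller than the tower. It is also strictly superharmonic.

We solve the Cauchy problem from a very negative time $T$ and propagate the bound $|\varphi|\le w$. By the maximum principle, $|\varphi|$ can reach $w$ only on a bubble. There a Liouville lemma shows that $\varphi$ is almost a multiple of the unstable eigenfunction. It remains to control $2k-1$ numbers, namely these $k$ multiples and the $k-1$ inner scales. We do this by shooting, and then let $T\to-\infty$.

Several tools are borrowed. The formal law \eqref{eq:law} for the scales is from \cite{dPMW,SWZ}. Shooting followed by compactness is the scheme of \cite{Merle,MZ,CMM}. Proving a weighted bound by a barrier, a blow-up argument and a Liouville lemma follows D\'avila, del Pino and Wei \cite{DdPW}, whose energy argument we adapt in Lemma \ref{lem:liouville}; see \cite{Pre} for pointwise bounds on elliptic towers. Correcting a scale by a pairing with the kernel, as in \eqref{eq:Axi}, is a familiar step of modulation analysis \cite{GNT,KM}. Finally, we define the $\mu_j$ by an ODE instead of orthogonality conditions, as is done for the shift of a viscous shock in \cite{KV}.

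Section \ref{sec:ansatz} introduces the weight and Section \ref{sec:system} the Cauchy problem. The bound on $\varphi$ is improved in Section \ref{sec:linear}. The equations for the scales are derived in Section \ref{sec:scales}, with two integrals left to Appendix \ref{app}. Section \ref{sec:shoot} concludes the proof.

\subsection{Notations}
We set
\[
m=\frac{n-2}2,\qquad a=m-p,\qquad \gamma=\frac2{3-p},\qquad
\delta=\frac{(p-1)(2-p)}4=\frac{n-6}{(n-2)^2}.
\]
Then
\[
p=1+\frac2m,\qquad 1<\gamma<p<2<m,\qquad \frac1\gamma+\frac1m=1,\qquad \frac p\gamma=1+2\delta .
\]
Fix exponents $\delta=\sigma_1>\sigma_2>\dots>\sigma_k>\epsilon$. All functions are radial in space. We write $g_{[\mu]}=\mu^{-m}g(\cdot/\mu)$, $\ip fg=\int_{\Rn}fg$ and $\|g\|^2=\ip gg$. For a vector $X$, $|X|_\infty$ is the maximum norm.

All times satisfy $t\le t_0$, where $t_0$ is sufficiently negative. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $n,k,\epsilon$. They do not depend on $t_0$ or on the parameters $T,t_1,z$ introduced below. The symbol $o(1)$ denotes a quantity that tends to $0$ as $t_0\to-\infty$, uniformly in $t$ and in these parameters.

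\section{The ansatz and the weight}\label{sec:ansatz}

Let $L=\Delta+pU^{p-1}$ and $Z=mU+y\cdot\nabla U$. Then
\[
\mu\partial_\mu U_{[\mu]}=-Z_{[\mu]},\qquad LZ=0,\qquad |Z|+|y\cdot\nabla Z|\lesssim U\in L^2(\Rn),
\]
and integration by parts gives
\begin{equation}\label{eq:ibp}
\ip{U^p}{Z}=0,\qquad \int_{\Rn}pU^{p-1}Z=-m\int_{\Rn}U^p .
\end{equation}
Define
\begin{equation}\label{eq:beta}
c_*=\frac{mU(0)}{\|Z\|^2}\int_{\Rn}U^p,\qquad \beta_1=1,\qquad
\beta_j=\Big(\frac{\alpha_j\beta_{j-1}^m}{c_*}\Big)^{\frac1{m-2}} .
\end{equation}
Since $(m-2)\alpha_j=m\alpha_{j-1}+1$, we have $\mu_{01}=1$ and
\begin{equation}\label{eq:law}
\frac{\dot\mu_{0j}}{\mu_{0j}}=\frac{\alpha_j}{|t|}=c_*\frac{\mu_{0j}^{m-2}}{\mu_{0,j-1}^m},\qquad j=2,\dots,k.
\end{equation}

We introduce the variables and the weight
\[
r=\mu_{0k}(t)+|x|,\qquad \rho=\frac r{\sqrt{|t|}},\qquad \rho_j=\frac{\mu_{0j}}{\sqrt{|t|}},\qquad
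w=r^{-m}\rho^p=|t|^{-p/2}r^{-a}.
\]
Thus $\rho_k<\dots<\rho_1=|t|^{-1/2}$. By \eqref{eq:law}, the ratios $\lambda_j=\rho_j/\rho_{j-1}$ satisfy
\begin{equation}\label{eq:lambda}
\lambda_j^m\approx\rho_j^2,\qquad\text{and so}\qquad \lambda_j\approx\rho_j^{p-1}\le|t|^{-\delta},\qquad j=2,\dots,k.
\end{equation}

Consider scales $\mu_1(t),\dots,\mu_k(t)$ with
\begin{equation}\label{eq:trap-mu}
|\log(\mu_j/\mu_{0j})|\le|t|^{-\epsilon},\qquad j=1,\dots,k,
\end{equation}
and put
\[
U_j=U_{[\mu_j]},\qquad Z_j=Z_{[\mu_j]},\qquad \bar U=\sum_{j=1}^kU_j,\qquad E=\bar U^p-\sum_{j=1}^kU_j^p .
\]
Let $V_j=\min\{\rho/\rho_j,\rho_j/\rho\}^m$. At each point, let $M$ be the largest and $S$ the second largest of $V_1,\dots,V_k$, so that $S\le M\le1$. Since $\mu_j+|x|\approx\mu_{0j}+r$, we have
\[
U_j\approx r^{-m}V_j,\qquad \bar U\approx r^{-m}M .
\]

\begin{lemma}\label{lem:weight}
Assume \eqref{eq:trap-mu}. Then
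\begin{enumerate}
\item $V_iV_j\lesssim\rho_j^2$ for all $i\ne j$, and $S\lesssim\min\{|t|^{-1/2},\rho^\gamma\}$;
\item $0\le E\le o(1)\,r^{-2}w$ and $E\lesssim|t|^{-\delta}r^{-2}\bar U$ in $\Rn$;
\item $w\lesssim|t|^{-\delta}\bar U$ for $|x|\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i<j$ we have $V_i\le(\rho/\rho_{j-1})^m$ and $V_j\le(\rho_j/\rho)^m$. As $m(2-p)=m-2$, \eqref{eq:lambda} gives
\begin{equation}\label{eq:pair}
V_iV_j\lesssim\rho_j^2\le\rho_i^2,\qquad V_iV_j^{2-p}\lesssim\rho^2 .
\end{equation}
Since $0<2-p<1$, it follows that $S^{3-p}\le SM^{2-p}\lesssim\rho^2$. Also $S^2\lesssim\rho_1^2$. This proves (1).

If $V_j=M$, then $0\le E\le\bar U^p-U_j^p\lesssim r^{-m-2}M^{p-1}S$. Because $\delta\le1-\frac p2$ and $\delta\le\frac{p(p-1)}2$,
\[
M^{p-1}S\le M^{\frac p2-\delta}S^{\frac p2+\delta}\le S^\delta(SM^{2-p})^{\frac p2}\lesssim S^\delta\rho^p .
\]
Moreover $M^{p-1}S\le MS^{p-1}$. Now (2) follows from $S\lesssim|t|^{-1/2}$.

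If $|x|\le2$, then $\rho_k\le\rho\le3\rho_1$. For $\rho_j\le\rho\le\rho_{j-1}$ the computation leading to \eqref{eq:pair} gives $M^{3-p}\ge V_{j-1}V_j^{2-p}\approx\rho^2$. For $\rho_1\le\rho\le3\rho_1$ we have $M\approx1$. Hence $M\gtrsim\rho^\gamma$ and $w/\bar U\lesssim\rho^{p-\gamma}=\rho^{2\delta\gamma}\lesssim|t|^{-\delta}$.
\end{proof}

\section{The modulated system}\label{sec:system}

We use the following standard fact, see \cite[Proposition 2.2]{CMR}. The self-adjoint operator $L$ on $L^2(\Rn)$ has a simple eigenvalue $\kappa>0$, with a positive radial eigenfunction $Y$ that decays exponentially together with its derivatives. The rest of its spectrum lies in $(-\infty,0]$. Thus $\ip YZ=0$ and
\begin{equation}\label{eq:Q}
Q(g):=\int_{\Rn}\big(|\nabla g|^2-pU^{p-1}g^2\big)\ge0\qquad\text{if }g\in H^1(\Rn),\ \ip gY=0 .
\end{equation}
We normalize $Y$, and fix a radial $\zeta\in C_c^\infty(\Rn)$, so that
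\begin{equation}\label{eq:Yzeta}
0<Y(y)\le\frac1{4k}(1+|y|)^{-a},\qquad \ip Y\zeta=0,\qquad \ip Z\zeta=1 .
\end{equation}
Such a $\zeta$ exists because $Y$ and $Z$ are linearly independent.

Given $u$ and $\mu_1,\dots,\mu_k$, define the remainder and its rescalings by
\[
\varphi=u-\bar U,\qquad \phi_j(y,t)=|t|^{p/2}\mu_{0j}^a\,\varphi(\mu_{0j}y,t).
\]
Let $T<t_0$ and $z=(b_1,\dots,b_k,c_2,\dots,c_k)\in K:=[-2,2]^{2k-1}$, and put $c_1=0$. For $t\ge T$ we solve
\begin{equation}\label{eq:system}
u_t=\Delta u+|u|^{p-1}u,\qquad
\frac{\dot\mu_j}{\mu_j}=-\frac{\rho_j^{p-2}}{|t|}\ip{\phi_j}\zeta,\qquad j=1,\dots,k,
\end{equation}
with the initial data
\begin{equation}\label{eq:data}
\log\frac{\mu_j(T)}{\mu_{0j}(T)}=c_j|T|^{-\sigma_j},\qquad
\varphi(\cdot,T)=\sum_{j=1}^kb_j\,\rho_j(T)^p\,Y_{[\mu_{0j}(T)]} .
\end{equation}
The equation for $u$ does not involve the $\mu_j$. It is locally well posed in the Banach space $\{g:(1+|x|)^mg\in C_0(\Rn)\}$. Its solution is classical up to $t=T$ and continues as long as it is bounded. Once $u$ is known, the equations for the $\mu_j$ form an ODE system with locally Lipschitz right-hand side. Hence \eqref{eq:system}--\eqref{eq:data} has a unique maximal solution, which depends continuously on $z$. Since $a<m$, the function $\varphi/w$ is continuous in $t$ with values in $C_0(\Rn)$.

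We shall follow the $C^1$ functions
\begin{equation}\label{eq:Axi}
A_j(t)=\frac{\ip{\phi_j}Y}{\|Y\|^2},\qquad
\xi_j(t)=\log\frac{\mu_j}{\mu_{0j}}-\frac{\ip{u-U_j}{Z_j}}{\mu_j^2\|Z\|^2}.
\end{equation}
The last integral converges because $m>2$.

Let $T\le t_1\le t_0$. We call the solution \emph{trapped} on $[T,t_1]$ if \eqref{eq:trap-mu} holds and $|\varphi|\le w$ for all $t\in[T,t_1]$. At $t=T$ both conditions hold strictly, since $\sigma_j>\epsilon$ and since \eqref{eq:Yzeta} gives $|\varphi(\cdot,T)|\le w/2$. A trapped solution satisfies
\begin{equation}\label{eq:mudot}
|\phi_j|\le|y|^{-a},\qquad |\dot\mu_j/\mu_j|\lesssim|t|^{-1}\rho_j^{p-2}.
\end{equation}

The weight decays slowly at infinity, but there we can compare $u$ with steady states.

\begin{lemma}\label{lem:relative}
If the solution is trapped on $[T,t_1]$, then $|\varphi|\lesssim|t|^{-\epsilon}\bar U$ in $\Rn\times[T,t_1]$. In particular $\frac12\bar U\le u\le2\bar U$.
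\end{lemma}

\begin{proof}
For $|x|\le2$ this follows from Lemma \ref{lem:weight}(3). For $t=T$ it follows from \eqref{eq:data} and $Y\lesssim U$. For $|x|\ge2$ and $j\ge2$ we have $U_j\lesssim\mu_{02}^mU\lesssim|t|^{-1}U$, so $\bar U=(1+O(|t|^{-\epsilon}))U$ there. Now fix $t\in(T,t_1]$. By the above, $|u/U-1|\lesssim|t|^{-\epsilon}$ on the parabolic boundary of $\{|x|>2\}\times(T,t]$. Moreover
\[
\partial_\mu\log U_{[\mu]}(x)=\frac m\mu\,\frac{|x|^2-\mu^2}{|x|^2+\mu^2}\approx1\qquad\text{for }|x|\ge2,\ |\mu-1|\le\tfrac12 .
\]
Hence $U_{[1-\eta]}\le u\le U_{[1+\eta]}$ on that boundary, with $\eta=C|t|^{-\epsilon}$. By the comparison principle for bounded solutions, the same holds inside. So $|u(x,t)/U(x)-1|\lesssim|t|^{-\epsilon}$ for $|x|\ge2$.
\end{proof}

The remainder of a trapped solution solves
\begin{equation}\label{eq:varphi}
\varphi_t-\Delta\varphi=F:=(u^p-\bar U^p)+E+\sum_{i=1}^k\frac{\dot\mu_i}{\mu_i}Z_i .
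\end{equation}
Lemma \ref{lem:relative} gives $|u^p-\bar U^p|\lesssim M^{p-1}r^{-2}w$. From \eqref{eq:mudot} and $\rho/\rho_i\le V_i^{-1}$ we get
\begin{equation}\label{eq:modterm}
\Big|\frac{\dot\mu_i}{\mu_i}Z_i\Big|\lesssim\Big(\frac\rho{\rho_i}\Big)^{2-p}V_i\,r^{-2}w\le V_i^{p-1}r^{-2}w .
\end{equation}
Together with Lemma \ref{lem:weight}(2), this yields
\begin{equation}\label{eq:F}
|F|\lesssim\big(M^{p-1}+o(1)\big)\,r^{-2}w .
\end{equation}

\section{The linear estimates}\label{sec:linear}

\subsection{The estimate on a bubble}
We start with the limit of \eqref{eq:varphi} at the scale of one bubble.

\begin{lemma}\label{lem:liouville}
Let $\phi$ be a radial distributional solution of
\begin{equation}\label{eq:limit}
\phi_\tau=L\phi-\ip\phi\zeta Z\quad\text{in }\Rn\times(-\infty,0)
\end{equation}
with $|\phi|\lesssim|y|^{-a}$. Then $\phi=Be^{\kappa\tau}Y$ for some constant $B$.
\end{lemma}

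\begin{proof}
Testing with $Y$ shows that $\ip\phi Y$ is a multiple of $e^{\kappa\tau}$. Since $e^{\kappa\tau}Y$ solves \eqref{eq:limit}, we may assume $\ip\phi Y=0$, and must show $\phi=0$.

The function $c(\tau)=\ip\phi\zeta$ is bounded. For each $\tau_0<0$, the function $\tilde\phi=\phi+Z\int_{\tau_0}^\tau c$ solves $\tilde\phi_\tau=L\tilde\phi$, so it is smooth. It is bounded in $L^1(B_2\times(\tau_0-1,\tau_0))$. If $|y|=R\ge1$, it is $O(R^{-a}+R^{4-n})=O(R^{-a})$ on $B_{R/2}(y)\times(\tau_0-R^2,\tau_0)$. Interior estimates on these cylinders give, uniformly in time,
\[
|\nabla^l\phi|\le C_l(1+|y|)^{-a-l},\qquad l\ge0 .
\]

Let $\psi=L\phi$. Then $\psi_\tau=L\psi$ and $\ip{L\psi}Y=0$. Since $2(a+3)>n$, the quantity $Q(\psi)$ is bounded, $L\psi\in H^1$, and we may integrate by parts to get
\[
\frac{d}{d\tau}Q(\psi)=-2\|L\psi\|^2,\qquad \frac d{d\tau}\|L\psi\|^2=-2Q(L\psi)\le0,
\]
where we used \eqref{eq:Q}. So $\|L\psi\|^2$ is integrable and nonincreasing on $(-\infty,0)$, and therefore vanishes.

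By ODE uniqueness, every smooth radial solution of $Lg=0$ is a multiple of $Z$. This applies to $\psi(\cdot,\tau)$. But $\ip\psi Z=\ip{L\phi}Z=0$, because the boundary terms on $\partial B_R$ are $O(R^{-a})$. Hence $L\phi=0$, and so $\phi=c(\tau)Z$. Now \eqref{eq:limit} reads $c'=-c$. As $c$ is bounded on $(-\infty,0)$, it is zero.
\end{proof}

\begin{lemma}\label{lem:inner}
Let the solution be trapped on $[T,t_1]$, and let $1\le j\le k$. Then $A_j(T)=b_j+o(1)$, and for $t\in[T,t_1]$,
\begin{gather}
\mu_{0j}^2\dot A_j=\kappa A_j+o(1),\label{eq:A}\\
\phi_j=A_jY+o(1)\quad\text{uniformly on each fixed compact subset of }\Rn\setminus\{0\}.\label{eq:inner}
\end{gather}
\end{lemma}

\begin{proof}
Call a function $e$ \emph{negligible} if $|e|\lesssim|y|^{-a}+|y|^{-a-2}$ and $e=o(1)$ on each fixed compact subset of $\Rn\setminus\{0\}$. Since $a+2<n$, the pairing of such a function with $Y$, or with a fixed test function on $\Rn$, is $o(1)$.

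In the time variable $\tau=\int_T^t\mu_{0j}^{-2}$, equation \eqref{eq:varphi} becomes
\[
\partial_\tau\phi_j=\Delta\phi_j+\rho_j^2\Big(\alpha_j\,y\cdot\nabla\phi_j+\big(a\alpha_j-\tfrac p2\big)\phi_j\Big)+|t|^{p/2}\mu_{0j}^{a+2}F(\mu_{0j}y,t).
\]
By \eqref{eq:F} the last term is $O(|y|^{-a-2})$. Let $y$ stay in a compact subset of $\Rn\setminus\{0\}$. Then $V_i=o(1)$ for $i\ne j$, and both $u$ and $\bar U$ equal $(1+o(1))U_{[\mu_{0j}]}$. So $u^p-\bar U^p$ contributes $pU^{p-1}\phi_j+o(1)$ to the last term. By Lemma \ref{lem:weight}(2) and \eqref{eq:modterm}, $E$ and the summands with $i\ne j$ contribute $o(1)$. By \eqref{eq:system}, the summand with $i=j$ contributes $-\ip{\phi_j}\zeta Z_{[\mu_j/\mu_{0j}]}$. Therefore
\begin{equation}\label{eq:rescaled}
\partial_\tau\phi_j=L\phi_j-\ip{\phi_j}\zeta Z+\theta(\tau)\,y\cdot\nabla\phi_j+e,\qquad \theta=o(1),\quad e\text{ negligible}.
\end{equation}
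Testing with $Y$ and integrating by parts gives \eqref{eq:A}.

At $t=T$ we have $\phi_j=b_jY+h$, where
\[
h(y)=\sum_{i\ne j}b_i\,\ell_i^{-a}\,Y(y/\ell_i),\qquad \ell_i=\mu_{0i}(T)/\mu_{0j}(T).
\]
Here $|h|+|y|^2|\Delta h|\lesssim|y|^{-a}$, and each $\ell_i$ tends to $0$ or $\infty$ as $t_0\to-\infty$. So $h$ and $Lh$ are negligible, and $A_j(T)=b_j+o(1)$. Extend $\phi_j$ continuously to $\tau<0$ by $e^{\kappa\tau}(b_jY+h)$. The bound $|\phi_j|\le|y|^{-a}$ persists. So does \eqref{eq:rescaled}, with $\theta=0$ and $e=e^{\kappa\tau}(\kappa h-Lh+\ip h\zeta Z)$ for $\tau<0$.

Suppose that \eqref{eq:inner} fails along a sequence of trapped solutions and times, with $t_0\to-\infty$. Translate $\tau$ so that these times correspond to $\tau=0$. By \eqref{eq:rescaled} and interior estimates, a subsequence of the $\phi_j$ converges locally uniformly in $(\Rn\setminus\{0\})\times(-\infty,0]$ to some $\phi$ with $|\phi|\le|y|^{-a}$. By dominated convergence, $\phi$ solves \eqref{eq:limit} in distributions on all of $\Rn\times(-\infty,0)$. Lemma \ref{lem:liouville} and continuity give $\phi(\cdot,0)=BY$. Then $A_j\to B$ and $\phi_j-A_jY\to0$ at the chosen times, a contradiction.
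\end{proof}

\subsection{The estimate in the whole space}

\begin{prop}\label{prop:barrier}
If the solution is trapped on $[T,t_1]$ and $|A_j(t_1)|\le1$ for all $j$, then $\sup_{\Rn}|\varphi|/w<1$ at time $t_1$.
\end{prop}

\begin{proof}
Suppose not. Then $t_1>T$. Since $\varphi/w$ vanishes at infinity, one of the nonnegative functions $w\pm\varphi$ has a zero $(x,t_1)$. We have $x\ne0$, because $\nabla\varphi(0,t_1)=0$ while $w$ has a negative radial derivative at the origin. Hence $w_t-\Delta w\le|F|$ at $(x,t_1)$. Direct computation gives
\[
-\Delta w=a\Big((n-1)\frac r{|x|}-a-1\Big)\frac w{r^2}\ge a(n-2-a)\frac r{|x|}\,\frac w{r^2},\qquad
|w_t|\lesssim\frac w{|t|}=\rho^2\frac w{r^2}.
\]
At $(x,t_1)$ we also have $\rho^p=r^m|\varphi|=o(1)$ by Lemma \ref{lem:relative}. So \eqref{eq:F} implies
\[
1\le r/|x|\lesssim M^{p-1}+o(1).
\]
It follows that $|x|\approx r$ and $M\approx1$. Thus $y=x/\mu_{0j}$ satisfies $|y|\approx1$ for some $j$. By \eqref{eq:inner} and \eqref{eq:Yzeta},
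\[
(1+|y|)^{-a}\le(r/\mu_{0j})^{-a}=|\phi_j(y,t_1)|\le\frac1{4k}(1+|y|)^{-a}+o(1).
\]
This is impossible when $t_0$ is sufficiently negative.
\end{proof}

\section{Equations for the scales}\label{sec:scales}

\begin{lemma}\label{lem:scales}
If the solution is trapped on $[T,t_1]$, then on this interval
\begin{gather}
|\xi_j-\log(\mu_j/\mu_{0j})|\lesssim|t|^{-\delta}\quad(1\le j\le k),\qquad |\xi_1|\lesssim|t|^{-\delta},\label{eq:xi-close}\\
|t|\,\dot\xi_j=\alpha_j\big(e^{(m-2)\xi_j-m\xi_{j-1}}-1\big)+O(|t|^{-\delta})\quad(2\le j\le k).\label{eq:xi}
\end{gather}
\end{lemma}

\begin{proof}
Let $1\le j\le k$ and $N_j=u^p-\sum_iU_i^p-pU_j^{p-1}(u-U_j)$. In Appendix \ref{app} we check that
\begin{equation}\label{eq:integrals}
\mu_j^{-2}\int_{\Rn}|u-U_j|\,U_j\lesssim\rho_j^{2-p+4\delta},\qquad
\int_{\Rn}|N_j|\,U_j\lesssim\rho_j^{2+2\delta}.
\end{equation}
The first of these bounds gives the first part of \eqref{eq:xi-close}.

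Differentiate $\xi_j$ in \eqref{eq:Axi}. The derivative of $\log\mu_j$ cancels with the term containing $\partial_tU_j$. Moreover $|\partial_t(\mu_j^{-2}Z_j)|\lesssim|\dot\mu_j/\mu_j|\,\mu_j^{-2}U_j$. So \eqref{eq:mudot} and \eqref{eq:integrals} give
\begin{equation}\label{eq:xidot}
\dot\xi_j=-\frac{\alpha_j}{|t|}-\frac{\ip u{\Delta Z_j}+\ip{u^p}{Z_j}}{\mu_j^2\|Z\|^2}+O(|t|^{-1-\delta}).
\end{equation}
Since $\Delta Z_j=-pU_j^{p-1}Z_j$ and $\ip{U_j^p}{Z_j}=0$, the numerator equals
\[
\ip{N_j}{Z_j}+\sum_{i\ne j}\ip{U_i^p}{Z_j},\qquad\text{and}\qquad \ip{U_i^p}{Z_j}=\ip{U_i}{pU_j^{p-1}Z_j}.
\]
Estimating the wider bubble by its maximum, we find $|\ip{U_i^p}{Z_j}|\lesssim\min\{\mu_i/\mu_j,\mu_j/\mu_i\}^m$. By \eqref{eq:lambda} this is $O(\lambda_{j+1}^2\rho_j^2)$ for $i>j$ and $O(\lambda_{j-1}^m\rho_j^2)$ for $i<j-1$. For $i=j-1$, put $\lambda=\mu_j/\mu_{j-1}\approx\lambda_j$. Using $|U(\lambda y)-U(0)|\lesssim\lambda|y|$, \eqref{eq:ibp} and \eqref{eq:beta}, we get
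\[
\ip{U_{j-1}^p}{Z_j}=\lambda^m\int_{\Rn}U(\lambda y)\,pU^{p-1}Z\dd y=-c_*\|Z\|^2\lambda^m+O(\lambda_j\rho_j^2).
\]
All error terms in the numerator, including $\ip{N_j}{Z_j}$, are thus $O(|t|^{-\delta}\rho_j^2)$. As $\rho_j^2/\mu_j^2\approx|t|^{-1}$, \eqref{eq:xidot} becomes
\[
\dot\xi_1=O(|t|^{-1-\delta}),\qquad
\dot\xi_j=c_*\frac{\mu_j^{m-2}}{\mu_{j-1}^m}-\frac{\alpha_j}{|t|}+O(|t|^{-1-\delta})\quad(j\ge2).
\]
Since $\mu_1(T)=1$, we have $\xi_1(T)=O(|T|^{-\delta})$, and integration from $T$ completes \eqref{eq:xi-close}. Finally \eqref{eq:xi} follows from \eqref{eq:law} and \eqref{eq:xi-close}.
\end{proof}

\section{The shooting argument}\label{sec:shoot}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$\bullet$ \emph{Choice of the initial data.} Fix $t_0$ sufficiently negative and let $T<t_0$. We claim that for some $z\in K$ the solution of \eqref{eq:system}--\eqref{eq:data} is trapped on $[T,t_0]$. Put
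\[
X(t)=\big(A_1,\dots,A_k,\ |t|^{\sigma_2}\xi_2,\dots,|t|^{\sigma_k}\xi_k\big).
\]
By Lemma \ref{lem:inner} and \eqref{eq:xi-close}, $X(T)=z+o(1)$.

If $|X(T)|_\infty\ge1$, let $t_*(z)=T$. Otherwise let $t_*(z)$ be the supremum of those $t_1\le t_0$ for which the solution exists, is trapped and satisfies $|X|_\infty<1$ on $[T,t_1]$. In this second case $u$ and the $\log\mu_j$ are bounded up to $t_*$, so the solution exists beyond $t_*$. It is trapped on $[T,t_*]$, and $|X(t_*)|_\infty\le1$. At time $t_*$, Proposition \ref{prop:barrier} gives $\sup|\varphi|/w<1$, and \eqref{eq:xi-close} gives $|\log(\mu_j/\mu_{0j})|\le C|t|^{-\sigma_j}<|t|^{-\epsilon}$. So both trapping conditions hold a little longer. In either case we conclude that
\begin{equation}\label{eq:exit}
t_*=t_0\qquad\text{or}\qquad|X(t_*)|_\infty\ge1 .
\end{equation}

Suppose that $|X(t_*)|_\infty=1$. At that time $|\xi_j|\le|t|^{-\sigma_j}$ and $|\xi_{j-1}|\lesssim|t|^{-\sigma_{j-1}}=o(1)|t|^{-\sigma_j}$ for $j\ge2$. Hence \eqref{eq:xi} gives
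\[
|t|\frac d{dt}\big(|t|^{\sigma_j}\xi_j\big)=\big((m-2)\alpha_j-\sigma_j\big)|t|^{\sigma_j}\xi_j+o(1),
\]
where $(m-2)\alpha_j\ge1>\sigma_j$. By this and \eqref{eq:A}, the modulus of any component of $X$ that equals $\pm1$ has a positive derivative. So $|X|_\infty>1$ immediately after $t_*$.

We have shown that $|X|_\infty<1$ on $[T,t_*)$ and that, if $t_*<t_0$, then $|X|_\infty>1$ immediately after $t_*$. By continuous dependence on $z$, the first property makes $t_*(z)$ lower semicontinuous and the second makes it upper semicontinuous. Thus $\Phi(z)=X(t_*(z))$ is continuous on $K$. On $\partial K$ we have $t_*=T$ and $|\Phi(z)-z|_\infty<1$. Hence $\Phi$ has degree one with respect to $0$, and $\Phi(z)=0$ for some $z\in K$. For this $z$, \eqref{eq:exit} forces $t_*=t_0$. This proves the claim.

\smallskip
$\bullet$ \emph{The ancient solution and the pointwise estimate.} Let $u^T$ be the solution just found, and let $\bar U_0=\sum_jU_{[\mu_{0j}]}$. By Lemma \ref{lem:relative}, \eqref{eq:trap-mu} and $|\mu\partial_\mu\log U_{[\mu]}|\le m$,
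\[
|u^T-\bar U_0|\le C|t|^{-\epsilon}\bar U_0\le\tfrac12\bar U_0\qquad\text{in }\Rn\times[T,t_0],
\]
with $C$ independent of $T$. By interior estimates, $u^T$ converges locally uniformly along a sequence $T\to-\infty$ to a radial solution $u$ in $\Rn\times(-\infty,t_0]$ with the same bound. It is positive, and hence smooth.

From now on constants may depend on $t_0$. Replace $u(x,t)$ by $u(x,t+t_0)$, which is defined for all $t\le0$. Since $\log(\mu_{0j}(t+t_0)/\mu_{0j}(t))=O(|t|^{-1})$, the function $v=u-\bar U_0$ still satisfies $|v|\lesssim|t|^{-\epsilon}\bar U_0$ for $t\le t_0$. This is \eqref{eq:thm-pt}. In particular $u(0,t)\to\infty$ as $t\to-\infty$, while $u\lesssim|x|^{2-n}$.

\smallskip
$\bullet$ \emph{The $H^1$ estimate.} Apply Lemma \ref{lem:weight}(2) with $\mu_j=\mu_{0j}$. Since $\bar U_0^{p-1}\lesssim r^{-2}$ and $|\partial_t\bar U_0|\lesssim|t|^{-1}\bar U_0$,
\[
|v_t-\Delta v|=|u^p-\bar U_0^p+E-\partial_t\bar U_0|\lesssim|t|^{-\epsilon}(1+r^{-2})\bar U_0 .
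\]
Given $(x,t)$, let $\ell=\frac12\min\{r,1\}$. On $B_\ell(x)\times(t-\ell^2,t]$ the functions $r$ and $\bar U_0$ are comparable to their values at $(x,t)$. The interior gradient estimate for the heat equation therefore gives
\[
|v|+|\nabla v|\lesssim|t|^{-\epsilon}\ell^{-1}\bar U_0\lesssim|t|^{-\epsilon}(1+|x|^{-1})\bar U_0 .
\]
Finally $\|U_{[\mu]}\|=\mu\|U\|$ and $\||x|^{-1}U_{[\mu]}\|=\||x|^{-1}U\|<\infty$. This proves \eqref{eq:thm-H1}.
\end{proof}

\appendix
\section{Estimates for two integrals}\label{app}

\begin{proof}[Proof of \eqref{eq:integrals}]
Fix $j$ and let $H=r^m|u-U_j|$. By $|\varphi|\le w$ and Lemma \ref{lem:relative},
\begin{equation}\label{eq:H}
H\lesssim\rho^p+\sum_{i\ne j}V_i,\qquad H\lesssim M .
\end{equation}
Since $|x|\le r$, every function $G\ge0$ satisfies
\begin{equation}\label{eq:polar}
\int_{\Rn}G(\rho)\,r^{-n}\dd x\lesssim\int_0^\infty G(\rho)\,\frac{\mathrm d\rho}\rho .
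\end{equation}

$\bullet$ \emph{The first integral.} From $V_j\le(\rho_j/\rho)^p$, Lemma \ref{lem:weight}(1) and \eqref{eq:H}, we get $V_jH\lesssim\rho_j^p$. Also $(\rho/\rho_j)^2\le V_j^{-2/m}=V_j^{1-p}$. Therefore
\[
r^n\mu_j^{-2}|u-U_j|\,U_j\approx\Big(\frac\rho{\rho_j}\Big)^2V_jH\le(V_jH)^{2-p}H^{p-1}\lesssim\rho_j^{p(2-p)}M^{p-1}.
\]
Now use \eqref{eq:polar}, $\int_0^\infty M^{p-1}\,\mathrm d\rho/\rho\lesssim1$ and $p(2-p)=2-p+4\delta$.

\smallskip
$\bullet$ \emph{The second integral.} Let $g=\min\{\rho^\gamma,(\rho_j/\rho)^m\}$. We claim that
\begin{equation}\label{eq:N}
r^n|N_j|\,U_j\lesssim\rho^pg+\rho_j^2g^{p-1}.
\end{equation}
Suppose first that $V_j=M$. Then $S\lesssim g$ and $MS\lesssim\rho_j^2$ by Lemma \ref{lem:weight}(1). By \eqref{eq:H} we have $H\lesssim\rho^p+S$, and also $H\lesssim g$ because $\min\{\rho^p,1\}\le\rho^\gamma$. Since $u\approx U_j$ at such a point, Taylor's formula gives
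\[
r^n|N_j|\,U_j\lesssim M^{p-1}H^2+MS^p\lesssim(\rho^p+M^{p-1}S)\,g+\rho_j^2g^{p-1}.
\]
We saw in the proof of Lemma \ref{lem:weight} that $M^{p-1}S\lesssim\rho^p$, so \eqref{eq:N} follows.

Suppose next that $V_j<M$. Then $V_j\le S$, so $V_j\lesssim g$, and $MV_j\lesssim\rho_j^2$. Here
\[
|N_j|\le|u^p-\bar U^p|+E+pU_j^{p-1}|u-U_j|\lesssim r^{-m-2}\big(\rho^p+V_j^{p-1}M\big),
\]
and \eqref{eq:N} follows again.

The function $g$ attains its maximum $\rho_j$ at $\rho=\rho_j^{1/\gamma}$ and is a pure power on either side. Since $p<m$, \eqref{eq:polar} and \eqref{eq:N} give
\[
\int_{\Rn}|N_j|\,U_j\lesssim\rho_j^{1+p/\gamma}+\rho_j^{p+1}\lesssim\rho_j^{2+2\delta}.\qedhere
\]
\end{proof}

\end{document}
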